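\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{\mathcal E}
\newcommand{\Poi}[1]{{\rm Poi}[#1]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dtv}{d_{\rm TV}}
\DeclareMathOperator{\diam}{diam}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Colored cycles and convex hulls of planar random walks]{Colored cycles and the Poisson law for the number of vertices of the convex hull of a planar random walk}
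\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baxter showed in 1961 that the convex hull of an $n$-step planar random walk in general position has $2(1+1/2+\dots+1/n)$ vertices on average. We determine the asymptotic distribution of this number. If the steps are centered, have finite variance and put no mass on lines, then its total variation distance to the Poisson law with the same mean tends to zero. In particular, a central limit theorem holds with centering $2\log n$ and scaling $\sqrt{2\log n}$. The numbers of edges whose normals lie in disjoint arcs are asymptotically independent. The proof is based on a distribution-free comparison of the edges of the hull with the white cycles of a two-colored random permutation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Convex hulls of random walks}
Cycles of random permutations govern much of the geometry of random walks. The classical instance is due to Sparre Andersen~\cite{SA}. For a one-dimensional walk with $n$ continuously distributed steps, the number of linear pieces of the concave majorant has the law of the number of cycles of a uniform permutation of $n$ elements. It is therefore asymptotically Poisson and asymptotically normal. See~\cite{AP,Steele} for refinements and further references.

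Much less is known about the convex hull of a walk in the plane. Let $\xi,\xi_1,\xi_2,\dots$ be independent identically distributed random vectors in $\R^2$, and put $S_0:=0$ and $S_i:=\xi_1+\dots+\xi_i$. We denote by $F_n$ the number of vertices, or equivalently of edges, of the convex hull of $S_0,\dots,S_n$, where $n\geq2$. Under the general position assumption
\begin{equation}\label{eq:A}
\P[\xi\in\ell]=0\quad\text{for every affine line }\ell\subset\R^2,
\end{equation}
Baxter~\cite{Baxter} proved that
\begin{equation}\label{eq:baxter}
\E[F_n]=2H_n,\qquad H_n:=1+\frac12+\dots+\frac1n.
\end{equation}
Formula~\eqref{eq:baxter} has been extended to facets in every dimension~\cite{BNB,VZ} and to faces of all dimensions~\cite{KVZ}. The resulting expressions involve Stirling numbers of both kinds and lead to the Lah distribution~\cite{KM}.

These results concern expectations and leave open the problem of the fluctuations of $F_n$. For hulls of independent uniform points, the corresponding central limit theorem was proved by Groeneboom~\cite{Groeneboom}. For random walks, limit laws are available for the perimeter and the area~\cite{WX}, which are continuous functionals of the rescaled path. The number of vertices is not such a functional, since all time scales between $1$ and $n$ contribute to it equally. Moreover, a pair of edges confines the walk to a wedge rather than a half-plane, and the exact formulas of fluctuation theory no longer apply. We are not aware of an earlier distributional limit theorem for $F_n$, even for Gaussian steps.

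We solve this problem for walks satisfying~\eqref{eq:A} and
\begin{equation}\label{eq:B}
\E[\xi]=0,\qquad \E[|\xi|^2]<\infty.
\end{equation}
Our main result, Theorem~\ref{thm:main}, implies that, as $n\to\infty$,
\begin{equation}\label{eq:intro}
\dtv\big(F_n,\Poi{2H_n}\big)\to0
\qquad\text{and}\qquad
\frac{F_n-2\log n}{\sqrt{2\log n}}\overset{\rm d}{\longrightarrow}{\rm N}[0;1].
\end{equation}

\subsection{Colored cycles}
Our starting point is a construction of Iksanov, Kabluchko, Marynych and Wachtel~\cite{IKMW}. They color the cycles of a random permutation independently, keep the white cycles, and merge the others into a single red set. The result is their $r$-Ewens permutation.

Here the walk itself supplies the colors. Attach to each cycle the sum of the steps which it indexes, fix an arc $I$ of the unit circle, and call a cycle white if its sum is orthogonal to a direction in $I$. The number of white cycles and the number of hull edges with normal in $I$ have the same mean, by Baxter's argument. We show that the second number is at most as likely to vanish as the first. Together, the two facts imply that normals of distinct edges are rarely very close. The edges can then be counted by looking at a polylogarithmic number of one-dimensional projections of the walk. The same comparison shows that extreme points in moderately different directions are visited at very different times, which is the source of asymptotic independence.

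Section~\ref{sec:cycles} contains the distribution-free part of the argument. Estimates for a walk in a half-plane are collected in Section~\ref{sec:halfplane}. In Section~\ref{sec:insertion} we prove that inserting a new edge seldom changes the number of edges of larger duration. The limit theorems are stated and proved in Section~\ref{sec:limits}.

\subsection{Notation}
Conditions~\eqref{eq:A} and~\eqref{eq:B} are in force throughout. An invertible linear map preserves the edges of a hull and transforms arcs of normals into arcs. Hence we assume that the covariance matrix of $\xi$ is the identity. By~\eqref{eq:A}, sums of steps over two disjoint nonempty index sets are a.s.\ linearly independent.

A \emph{direction} is a unit vector $u$, with argument $\arg u\in[0,2\pi)$. For a finite path $\gamma=(\gamma_0,\dots,\gamma_m)$, we let $\tau_\gamma(u)$ be the first index maximizing $\ip{\gamma_i}{u}$. For $(S_0,\dots,S_m)$ we write $\tau_m(u)$; for fixed $u$ this maximizer is a.s.\ unique. We put $S:=(S_0,\dots,S_n)$. An \emph{edge of $\gamma$} is an edge $[\gamma_a,\gamma_b]$ of its convex hull. Its \emph{duration} is $|b-a|$, and its \emph{normal} is the outer unit normal.

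The total variation distance is denoted by $\dtv$, the Poisson law with mean $\lambda$ by $\Poi\lambda$, and the standard normal law by ${\rm N}[0;1]$. We write $r^{m\uparrow}:=r(r+1)\cdots(r+m-1)$, and $[z^m]$ extracts a coefficient of a power series. The positive constants $c,C$ may change from line to line. They depend only on the law of $\xi$ and on the arcs $I_1,\dots,I_d$ fixed in Section~\ref{sec:insertion}.

\section{Edges and colored cycles}\label{sec:cycles}

\subsection{Inserting a cycle into a walk}
Fix $1\leq j\leq n$. Take $j$ copies of $\xi$, independent of each other and of $S$, and let $v$ be their sum. Let $U=U_j$ be one of the two directions orthogonal to $v$, chosen by a fair coin. Almost surely, exactly one cyclic shift of the $j$ steps has partial sums $Q_0=0,Q_1,\dots,Q_j=v$ satisfying $\ip{Q_i}{U}\leq0$ for all $i$. It is the shift starting at the maximum in direction $U$. By cyclic invariance, for measurable $g\geq0$,
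\begin{equation}\label{eq:Qlaw}
\E[g(Q,U)]=\frac j2\,\E\Big[\sum_{u\perp S_j}g\big((S_0,\dots,S_j),u\big)\mathbf 1\big[\ip{S_i}{u}\leq0\text{ for all }i\leq j\big]\Big],
\end{equation}
where the sum has two terms.

\begin{definition}\label{def:insertion}
Put $W:=(S_0,\dots,S_{n-j})$ and $t:=\tau_W(U)$. The \emph{walk with an inserted edge of duration $j$} is the path $S^*$ given by
\[
S^*_i:=\begin{cases}
W_i,&0\leq i\leq t,\\
W_t+Q_{i-t},&t\leq i\leq t+j,\\
W_{i-j}+v,&t+j\leq i\leq n.
\end{cases}
\]
\end{definition}

The segment $[S^*_t,S^*_{t+j}]$ is an edge of $S^*$ with normal $U$. The next formula is obtained by carrying a test function through the proof of~\eqref{eq:baxter}; compare~\cite{Baxter,VZ}.

\begin{proposition}\label{prop:palm}
For measurable $g\geq0$,
\begin{equation}\label{eq:palm}
\E\Big[\sum_{u}g(S,u)\Big]=\frac2j\,\E[g(S^*,U)],
\end{equation}
where $u$ runs over the normals of the edges of $S$ of duration $j$.
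\end{proposition}
\begin{proof}
Let $u\perp S_{a+j}-S_a$. The segment $[S_a,S_{a+j}]$ is an edge with normal $u$ precisely when two conditions hold. First, $\ip{S_{a+i}-S_a}{u}\leq0$ for $0\le i\leq j$. Second, the walk formed by the other $n-j$ steps attains its maximum in direction $u$ at time $a$. That walk is independent of $\xi_{a+1},\dots,\xi_{a+j}$. By~\eqref{eq:Qlaw}, the contribution of $a$ equals $(2/j)\E[g(S^*,U);\,t=a]$. Now sum over $a$.
\end{proof}

Let $N(I)$ be the number of edges of $S$ with normal in an arc $I$. By~\eqref{eq:palm},
\begin{equation}\label{eq:intensity}
\E[N(I)]=\sum_{j=1}^n\frac2j\,\P[U_j\in I].
\end{equation}
This measure on the circle has no atoms and gives mass $H_n$ to each half-circle. If $I$ has endpoints $u,u'$ and length less than $\pi$, then
\begin{equation}\label{eq:sign}
2\P[U_j\in I]=\P[\ip{S_j}{u}\ip{S_j}{u'}<0].
\end{equation}

\subsection{Comparison with a two-colored permutation}
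\begin{definition}\label{def:white}
Fix directions $u,u'$, a number $R\geq0$ and $m\in\N$. Take a uniform permutation of $\{1,\dots,m\}$ independent of the walk, and attach to each cycle the sum $x$ of the steps indexed by its elements. The cycle is \emph{white} if
\[
\ip xu<0,\ \ip x{u'}>R\qquad\text{or}\qquad\ip xu>0,\ \ip x{u'}<-R.
\]
Otherwise it is \emph{red}.
\end{definition}
Given the permutation, the colors are independent. Let $p_k$ be the probability that a cycle of length $k$ is white. The mean number of white cycles is $\lambda:=\sum_{k=1}^mp_k/k$.

\begin{theorem}[Comparison inequality]\label{thm:color}
In the setting of Definition~\ref{def:white},
\[
\P\Big[\max_{0\le i\leq m}\ip{S_i-S_{\tau_m(u)}}{u'}\leq R\Big]
\leq\P[\text{all cycles are red}]
\leq\min\Big(1-\lambda+\frac{\lambda^2}2,\ \eee^{1-\lambda}\Big).
\]
\end{theorem}
\begin{proof}
We begin with the one-sided probabilities
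\[
a_m:=\P[\ip{S_i}u<0\text{ and }\ip{S_i}{u'}\leq R\text{ for }1\leq i\leq m],\qquad a_0:=1.
\]
Let $0=\sigma_0<\sigma_1<\cdots$ be the strict descending ladder epochs of $\ip{S_i}{u}$, and put $Z_q:=\ip{S_{\sigma_q}}{u'}$. Then $(\sigma_q,Z_q)_{q\geq0}$ is a random walk. After the order of the first $m$ steps is reversed, the first condition in the definition of $a_m$ says that $\sigma_r=m$ for some $r$. The second then implies $Z_r-Z_q\leq R$ for all $q\leq r$. Reversing the order of the $r$ ladder increments gives $a_m\leq\mu_m([0,R])$, where
\[
\mu_m(\cdot):=\sum_{r\geq0}\P\Big[\sigma_r=m,\ \max_{0\leq q\leq r}Z_q\in\cdot\,\Big].
\]

We identify $\mu_m$ from two classical facts. Spitzer's identity~\cite{Spitzer} states that, for any real random walk $(Z_q)$, $0<s<1$ and $\alpha\geq0$,
\[
\sum_{r\geq0}s^r\,\E\big[\eee^{-\alpha\max_{q\leq r}Z_q}\big]=\exp\Big(\sum_{r\geq1}\frac{s^r}r\,\E\big[\eee^{-\alpha(Z_r)_+}\big]\Big).
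\]
The cycle lemma for ladder epochs~\cite[Sections XII.6 and XII.7]{Feller}, together with the invariance of $S_k$ under cyclic shifts of the steps, gives
\[
\sum_{r\geq1}\frac1r\,\P[\sigma_r=k,\ S_k\in\cdot\,]=\frac1k\,\P[\ip{S_k}{u}<0,\ S_k\in\cdot\,].
\]
Let $0<z<1$ and $s:=\E[z^{\sigma_1}]$. Tilt the law of the ladder increments by $z^{\sigma_1}/s$, apply Spitzer's identity, and then apply the cycle lemma. This yields
\[
\sum_{m\geq0}z^m\int\eee^{-\alpha y}\mu_m(\dd y)
=\exp\Big(\sum_{r\geq1}\frac1r\,\E\big[z^{\sigma_r}\eee^{-\alpha(Z_r)_+}\big]\Big)
=\exp\Big(\sum_{k\geq1}\frac{z^k}k\int\eee^{-\alpha y}\eta_k(\dd y)\Big),
\]
with $\eta_k(\cdot):=\P[\ip{S_k}{u}<0,\ \ip{S_k}{u'}_+\in\cdot\,]$. By the exponential formula, $\mu_m$ is the average, over all permutations of $m$ elements, of the convolution of the measures $\eta_k$ corresponding to the cycle lengths. A sum of nonnegative numbers is at most $R$ only if each of them is. Consequently,
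\[
a_m\leq[z^m]\exp\Big(\sum_{k\geq1}\frac{z^k}k\,\P[\ip{S_k}u<0,\ \ip{S_k}{u'}\leq R]\Big).
\]

Define $\tilde a_m$ in the same way for the steps $-\xi_i$. Splitting the walk at $\tau_m(u)$, we find that the first probability in the theorem equals
\[
\sum_{i=0}^m\tilde a_i\,a_{m-i}\leq[z^m]\exp\Big(\sum_{k\geq1}\frac{(1-p_k)z^k}k\Big)=:g_m.
\]
By the exponential formula again, $g_m$ is the probability that all cycles are red.

The number of white cycles has second factorial moment $\sum_{k+l\leq m}p_kp_l/(kl)\leq\lambda^2$. Bonferroni's inequality thus gives $g_m\leq1-\lambda+\lambda^2/2$. Finally, differentiation of the generating function shows that
\[
mg_m=\sum_{k=1}^m(1-p_k)g_{m-k}\leq\sum_{i=0}^{m}g_i\leq\exp\Big(\sum_{k=1}^m\frac{1-p_k}k\Big)\leq m\,\eee^{1-\lambda}.\qedhere
\]
\end{proof}

\begin{example}
Let $\xi$ be rotationally invariant, let $R=0$, and let $\psi$ be the angle between $u$ and $u'$. Then $p_k=\psi/\pi$ for all $k$. The white cycles form the $r$-Ewens permutation of~\cite{IKMW} with white weight $\psi/\pi$ and $r=1-\psi/\pi$. The theorem gives $\P[\tau_m(u)=\tau_m(u')]\leq r^{m\uparrow}/m!$.
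\end{example}

\begin{corollary}\label{cor:grid}
Suppose that the circle is divided into finitely many arcs $I$, each satisfying $\E[N(I)]\leq\delta<H_n$. Then
\[
\E\Big[\sum_I(N(I)-1)_+\Big]\leq\delta H_n.
\]
\end{corollary}
\begin{proof}
Each arc $I$ is shorter than $\pi$. Apply Theorem~\ref{thm:color} to its endpoints $u,u'$, with $m=n$ and $R=0$. By~\eqref{eq:intensity} and~\eqref{eq:sign}, we have $\lambda=\E[N(I)]$. If $N(I)=0$, then $\tau_n(u)=\tau_n(u')$. Hence
\[
\E[(N(I)-1)_+]=\lambda-1+\P[N(I)=0]\leq\lambda^2/2\leq\delta\,\E[N(I)]/2.
\]
Summation over $I$ proves the claim.
\end{proof}

\section{Random walks in a half-plane}\label{sec:halfplane}

For a direction $u$ and $x\geq0$, put
\[
Y_i:=-\ip{S_i}{u},\qquad T_x:=\min\{i\geq1:x+Y_i<0\}.
\]
The constants in this section do not depend on $u$. All statements apply equally to the walk with steps $-\xi_i$, which appears when time is reversed.

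\subsection{Uniform estimates}
\begin{lemma}\label{lem:basic}
For $m\in\N_0$, $a\in\R$, $x,\varphi\geq0$ and $b\geq1$,
\begin{itemize}
\item[(a)] $\P[|Y_m-a|\leq x]\leq C(x+1)/\sqrt{m+1}$;
\item[(b)] $\P[T_x>m]\leq C(x+1)/\sqrt{m+1}$;
\item[(c)] $\E[\max_{i\leq m\wedge T_x}|S_i|^2]\leq C(x+1)\sqrt m$;
\item[(d)] $\P[|Y_m|\leq x+\varphi\diam\{S_0,\dots,S_m\}]\leq C\varphi+C(x+1)/\sqrt{m+1}$;
\item[(e)] $\P[\max_{i\leq m}|S_i|>b\sqrt m]\leq m\P[|\xi|^2>m]+Cb^{-40}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By~\eqref{eq:A} and compactness, all sufficiently narrow strips have probability at most $1/2$ under the law of $\xi$. The claim follows from the Kolmogorov--Rogozin concentration inequality~\cite[Chapter~2]{Petrov}.

(b) For fixed $u$ this bound is classical. To obtain uniformity we use a correlation argument, as in~\cite{DSW}. We may assume that $m$ is large. Part~(a) gives $\E[(Y_m)_+]=\E[|Y_m|]/2\geq c\sqrt m$. Harris' inequality and optional stopping then yield
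\[
c\sqrt m\,\P[T_x>m]\leq\E[x+Y_m;\,T_x>m]=x-\E[x+Y_{T_x};\,T_x\leq m]\leq\E[|Y_{T_x}|].
\]
Let $\chi_+$ and $\chi_-$ be the absolute values of the first ascending and descending ladder heights of $(Y_i)$. Since $Y_1$ is continuous with mean $0$ and variance $1$, we have $\E[\chi_+]\E[\chi_-]=1/2$; see~\cite[Section XVIII.5]{Feller}. Also $\chi_\pm\geq(\pm Y_1)_+$, so $\E[\chi_\pm\wedge1]\geq c$ by compactness of the circle. It follows that $\E[\chi_-]\leq C$, and that the mean number of descending ladder epochs up to $T_x$ is at most $C(x+1)$. Wald's identity gives $\E[|Y_{T_x}|]\leq C(x+1)$.

(c) By Doob's inequality and optional stopping, the expectation is at most $8\E[m\wedge T_x]$. Now use~(b).

(d) Let $m\geq2$, and let $d_1,d_2$ be the diameters of the two halves of the path. The event implies $|Y_m|\leq x+2\varphi d_q$ for $q=1$ or $q=2$. Condition on the steps of half $q$, apply~(a) to the other half, and use $\E[d_q]\leq C\sqrt m$.

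(e) Replace by zero the steps of length greater than $\sqrt m$. The means of the truncated partial sums have length at most $2\sqrt m$. By the inequalities of Doob and Rosenthal~\cite[Chapter~2]{Petrov}, the maximum of their lengths has $40$th moment at most $Cm^{20}$. Markov's inequality concludes the proof.
\end{proof}

A walk confined to a half-plane rarely makes a small angle with the boundary.

\begin{lemma}\label{lem:flat}
For $x,\varphi\geq0$, $r>0$ and integers $1\leq k<m$,
\begin{multline*}
\P\big[T_x>m,\text{ and some }i\leq k\text{ satisfies }|S_i|\vee\sqrt i\geq r\text{ and }Y_i\leq x+\varphi|S_i|\big]\\
\leq\frac{C(x+1)}{\sqrt{m-k}}\Big(\varphi\log\Big(2+\frac k{r^2}\Big)+\frac{x+1}r\Big).
\end{multline*}
\end{lemma}
\begin{proof}
Put $\zeta:=\max\{|S_i|\vee\sqrt i: i\leq k,\ i<T_x\}$. If $\zeta\geq s$, then either $T_x>\lfloor s^2\rfloor$, or $|S_i|\geq s$ for some $i\leq\lfloor s^2\rfloor\wedge T_x$. Parts (b) and (c) of Lemma~\ref{lem:basic} give $\P[\zeta\geq s]\leq C(x+1)/s$. For $s>\sqrt k$, part~(c) gives the better bound $C(x+1)\sqrt k/s^2$. Integration shows that
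\[
\E[\zeta;\,\zeta\geq r]\leq C(x+1)\log(2+k/r^2).
\]
At the first time $i\leq k$, $i<T_x$, with the two properties in the statement, we have $x+Y_i\leq2x+\varphi\zeta$. If there is such a time, then $\zeta\geq r$. By the strong Markov property and Lemma~\ref{lem:basic}(b), the probability in question is at most $C(m-k)^{-1/2}\E[2x+1+\varphi\zeta;\,\zeta\geq r]$.
\end{proof}

\subsection{The walk seen from its maximum}
\begin{lemma}\label{lem:max}
Let $m,k\in\N$, $R,y\geq1$, $r>0$, $\varphi\geq0$ and $t:=\tau_m(u)$. For $i\in\{0,\dots,m\}\setminus\{t\}$ put $\|i\|:=|S_i-S_t|\vee\sqrt{|i-t|}$, and call $i$ $\varphi$-flat if $\ip{S_t-S_i}{u}\leq\varphi|S_i-S_t|$. Then
\begin{itemize}
\item[(a)] $\P[\min(t,m-t)\leq k]\leq C\sqrt{k/m}$;
\item[(b)] $\P[\max_{|i-t|\leq k}|S_i-S_t|>R]\leq C(\sqrt k/R+\sqrt{k/m})$;
\item[(c)] the probability of a $\varphi$-flat $i$ with $|i-t|\leq k$ and $\|i\|\geq r$ is at most
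\[
C\big(\varphi\log(2+k/r^2)+1/r+\sqrt{k/m}\big);
\]
\item[(d)] the probability of a $\varphi$-flat $i$ with $\|i\|<r$ is at most
\[
C(r+1)\Big(m^{-1/2}+\sum_{1\leq i<r^2}\P[|Y_i|\leq\varphi r]\Big);
\]
\item[(e)] $\P[\ip{S_t-S_i}{u}\leq y\text{ for some }i\text{ with }|i-t|>k]\leq C(y/\sqrt k)^{1/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
The event $\{t=s\}$ is the intersection of two independent events: $T_0>m-s$ for the walk $(S_{s+i}-S_s)_i$, and $T_0>s$ for the walk $(S_{s-i}-S_s)_i$. Thus
\begin{equation}\label{eq:arcsine}
\P[t=s]\leq C(s+1)^{-1/2}(m-s+1)^{-1/2},
\end{equation}
which proves~(a). The sum over $s$ of the right-hand side of~\eqref{eq:arcsine} is bounded. In the remaining parts it suffices, by time reversal, to consider $i>t$.

For (b) and (c), part (a) allows us to assume that $t=s$ with $m-s\geq2k$. Put $\zeta:=\max_{i\leq k}|S_i|$. By the Markov property and Lemma~\ref{lem:basic}(b),(c),
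\[
\P[T_0>m-s,\ \zeta>R]\leq\frac{C\,\E[1+\zeta;\,\zeta>R,\,T_0>k]}{\sqrt{m-s}}\leq\frac{C\sqrt k}{R\sqrt{m-s}}.
\]
Multiplying by $C(s+1)^{-1/2}$ and summing over $s$ gives~(b). Part~(c) follows in the same way from Lemma~\ref{lem:flat} with $x=0$. For~(d), assume that $m-s\geq2r^2$ and use, for $i<r^2$,
\[
\P[T_0>m-s,\ |S_i|<r,\ Y_i\leq\varphi|S_i|]\leq\frac{C(r+1)}{\sqrt{m-s}}\,\P[|Y_i|\leq\varphi r].
\]

For (e), put $\delta:=y/\sqrt k$. We may assume that $\delta\leq1/4$ and $k<m$. Then $h:=\lceil\delta m\rceil$ satisfies $h\leq2\delta m\leq m/2$. Consider the first $i>t+k$ with $\ip{S_t-S_i}{u}\leq y$. Suppose that $t=s$ and $i\leq m-h$. The walk stays below its maximum before time $s$, during the $k$ steps after $s$, and during the $h$ steps after $i$. By the strong Markov property, this case has probability at most
\[
\sum_{s=0}^m\frac C{\sqrt{s+1}}\cdot\frac1{\sqrt k}\cdot\frac y{\sqrt h}\leq C\sqrt\delta.
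\]
If instead $i>m-h$, then $\ip{S_s-S_{m-h}}{u}\leq y+\zeta'$ for all $s\leq m-h$, where $\zeta':=\max_{m-h<q\leq m}|S_q-S_{m-h}|$. The variable $\zeta'$ is independent of the first $m-h$ steps. By Lemma~\ref{lem:basic}(b), this case has probability at most $C(y+\E[\zeta'])/\sqrt m\leq C\sqrt\delta$.
\end{proof}

\section{The effect of an inserted edge}\label{sec:insertion}

\subsection{Marks, colors and a grid of directions}
Fix a partition of the circle into arcs $I_1,\dots,I_d$ of positive length, where $d=1$ is allowed. An edge with normal in $I_a$ is said to have \emph{color} $a$. The \emph{mark} of an edge with duration $j$ and normal $u$ is
\[
\kappa(j,u):=j+\frac{\arg u}{2\pi}\in[j,j+1).
\]
Distinct edges have distinct marks. For a path $\gamma$, let $G_\gamma(s)\in\N_0^d$ count, color by color, the edges with marks greater than $s$.

From now on $n$ is large and $L:=\log n$. Divide the circle into $\lceil L^6\rceil$ arcs of equal measure~\eqref{eq:intensity}. Add to the division points the endpoints of $I_1,\dots,I_d$ and the direction with argument $0$. This gives cyclically ordered \emph{grid directions} $u_1,\dots,u_M$, with $M\leq CL^6$ and $u_{M+1}:=u_1$. The open arcs between them are called \emph{cells}. Every cell is shorter than $\pi$.

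A path is \emph{regular} if no normal of its edges is a grid direction and no cell contains two normals. For a regular path $\gamma$, the number $|\tau_\gamma(u_{l+1})-\tau_\gamma(u_l)|$ is the duration of the edge with normal in the $l$th cell. It is zero if there is no such edge.

\begin{lemma}\label{lem:regular}
Let $q_{n,j}$ be the probability that the walk $S^*$ with an inserted edge of duration $j$ is not regular. Then
\[
\P[S\text{ is not regular}]\leq CL^{-4},\qquad\sum_{j=1}^n\frac{q_{n,j}}j\leq\frac CL.
\]
\end{lemma}
\begin{proof}
The first bound follows from Corollary~\ref{cor:grid}. The same corollary, applied to $\lceil L^3\rceil$ arcs of equal measure, gives $\E[(F_n-\lceil L^3\rceil)_+]\leq C/L$. By~\eqref{eq:palm},
\[
\sum_{j=1}^n\frac{2q_{n,j}}j=\E[F_n;\,S\text{ is not regular}]\leq C\lceil L^3\rceil L^{-4}+\frac CL.\qedhere
\]
\end{proof}

\subsection{Stability of the edges of larger duration}
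For the coupling of Definition~\ref{def:insertion}, put
\[
\varepsilon_{n,j}:=\P\big[G_{S^*}(\kappa(j,U))\neq G_S(\kappa(j,U))\big].
\]

\begin{proposition}\label{prop:stable}
For all large $n$ and all $j\leq n\exp(-L^{1/4})$,
\begin{equation}\label{eq:stable}
\varepsilon_{n,j}\leq\frac{CL^{1/8}}{(\log(n/j))^{3/4}}+Cj^{-1/5}+j\P[|\xi|^2>j]+q_{n,j}.
\end{equation}
Moreover, $\lim_{n\to\infty}\varepsilon_{n,j}=0$ for every fixed $j$.
\end{proposition}

The idea is as follows. The insertion displaces the path by about $\sqrt j$. This is too little to affect the count of edges of much larger duration, or of edges traversed at distant times. The remaining edges have normals very close to $U$, and in such a narrow arc there is rarely a second edge of duration comparable to $j$. Edges of smaller duration may well change, which is why we order the edges by duration.

We use the parameters
\[
m:=n-j,\qquad\Lambda:=\log(n/j),\qquad\varphi:=\Lambda^{-3/4},\qquad\rho:=L\sqrt j,\qquad J:=\lceil L^{30}j\rceil,\qquad K:=10J.
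\]
In the range of the proposition, $L^{-3/4}\leq\varphi\leq L^{-3/16}$, and $K/m$ tends to zero faster than any power of $1/L$. Write $\tau_l:=\tau_W(u_l)$ and $\tau_l^*:=\tau_{S^*}(u_l)$, and recall that $t=\tau_W(U)$. Consider the following events.
\begin{itemize}
\item[$\cE_1$:] The paths $S$ and $S^*$ are regular, $\tau_S(u_l)=\tau_l$ for all $l$, and the cell containing $U$ contains no normal of $S$.
\item[$\cE_2$:] We have $\max_i|Q_i|\leq\rho$, and $\ip{W_{\tau_l}-W_i}{u_l}>2\rho$ for all $l,i$ with $|i-\tau_l|>J$.
\item[$\cE_3$:] Every $u_l$ with $|\tau_l-t|\leq K$ makes an angle less than $\varphi$ with $U$.
\item[$\cE_4$:] The path $S$ has no edge with duration in $[j,K]$ and normal within angle $\varphi$ of $U$.
\item[$\cE_5$:] For every $u_l$ within angle $\varphi$ of $U$ such that $t-K\leq\tau^*_l\leq t+j+K$, we have
\[
|\tau_l^*-(t+j)|<j/2\ \text{ if }\ip v{u_l}>0,\qquad|\tau_l^*-t|<j/2\ \text{ if }\ip v{u_l}<0.
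\]
\end{itemize}

\begin{lemma}\label{lem:determ}
On $\cE_1\cap\dots\cap\cE_5$ we have $G_{S^*}(\kappa(j,U))=G_S(\kappa(j,U))$.
\end{lemma}
\begin{proof}
We compare the two counts cell by cell. The cell containing $U$ contributes to neither: it contains no normal of $S$, and its only normal of $S^*$ belongs to the edge with mark exactly $\kappa(j,U)$. For any other cell put $D:=|\tau_{l+1}-\tau_l|$ and $D^*:=|\tau^*_{l+1}-\tau^*_l|$. Both the color and the sign of $\arg u-\arg U$ are constant for $u$ in this cell. It therefore suffices to show that $D-j$ and $D^*-j$ are both positive, both negative or both zero.

Define $\iota(i):=i$ for $i\leq t$, $\iota(i):=t$ for $t\leq i\leq t+j$, and $\iota(i):=i-j$ for $i\geq t+j$. Then $|S^*_i-W_{\iota(i)}|\leq\rho$, so $\cE_2$ implies
\begin{equation}\label{eq:close}
|\iota(\tau_l^*)-\tau_l|\leq J\quad\text{for all }l.
\end{equation}
If $|\tau_l-t|>J$, the part of $W$ with indices within $J$ of $\tau_l$ is merely translated by the insertion. In that case $\iota(\tau^*_l)=\tau_l$.

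\smallskip\noindent\emph{Case 1: $D>4J$.} By~\eqref{eq:close}, $D^*\geq D-2J$. Both durations exceed $j$.

\smallskip\noindent\emph{Case 2: $D\leq4J$ and $|\tau_l-t|>5J$.} The times $\tau_l$ and $\tau_{l+1}$ lie on the same side of $t$, at distance more than $J$ from it. Hence $D^*=D$.

\smallskip\noindent\emph{Case 3: $D\leq4J$ and $|\tau_l-t|\leq5J$.} Both $\tau_l$ and $\tau_{l+1}$ are within $9J$ of $t$. By $\cE_3$, the whole cell lies within angle $\varphi$ of $U$, and it lies on one side of $U$. Thus $D<j$ by $\cE_4$. By~\eqref{eq:close}, the times $\tau^*_l$ and $\tau^*_{l+1}$ belong to $[t-K,t+j+K]$. By $\cE_5$, they are at distance less than $j/2$ from the same endpoint of $[t,t+j]$. Hence $D^*<j$.
\end{proof}

\begin{lemma}\label{lem:prob}
Put $w:=\min(j^{1/4},L)$. In the range of Proposition~\ref{prop:stable},
\begin{itemize}
\item[(a)] $\P[\cE_1^c]+\P[\cE_2^c]\leq q_{n,j}+C/L$;
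\item[(b)] $\P[\cE_3^c]\leq C\varphi$;
\item[(c)] $\P[\cE_4^c]\leq C(\varphi\log L+j^{-1/2})$;
\item[(d)] $\P[\cE_5^c]\leq Cw^{1/10}(\varphi\log L+1/w)+j\P[|\xi|^2>j]$.
\end{itemize}
Moreover, for fixed $j$ all five probabilities tend to zero as $n\to\infty$.
\end{lemma}
\begin{proof}
The direction $U$ is independent of $S$. When estimating events which involve only $S$ and $U$, we condition on $U=u$.

(a) We use Lemma~\ref{lem:regular} for the regularity of $S$ and $S^*$. By Lemma~\ref{lem:max}(a), the probability that $\tau_S(u_l)>m$ for some $l$ is at most $CM\sqrt{j/n}$. A given cell contains a normal of $S$ with probability at most $CL^{-5}$. This settles $\cE_1$. Next, $\max_i|Q_i|$ is at most three times the largest length of a partial sum of the $j$ steps before the cyclic shift. It therefore exceeds $\rho$ with probability at most $CL^{-2}$. By Lemma~\ref{lem:max}(e), the other condition in $\cE_2$ fails with probability at most $CM(\rho/\sqrt J)^{1/2}\leq C/L$.

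(b) Put $R:=L\sqrt K$. By Lemma~\ref{lem:max}(b), outside an event of probability $C/L$ we have $|W_i-W_t|\leq R$ whenever $|i-t|\leq K$. If $\cE_3$ still fails, there is a direction $u'$ at an angle $\psi\in[\varphi,\pi]$ from $u$ such that
\begin{equation}\label{eq:almostmax}
\ip{W_i-W_t}{u'}\leq R\quad\text{for all }0\leq i\leq m.
\end{equation}
If $\psi>\pi-\varphi$, then $|u+u'|\leq\varphi$. All the numbers $\ip{W_t-W_i}{u}$ then lie in $[0,R+\varphi\diam W]$, so $|\ip{W_m}{u}|\leq R+\varphi\diam W$. By Lemma~\ref{lem:basic}(d), this has probability at most $C\varphi$.

Suppose that $\psi\leq\pi-\varphi$. The direction between $u$ and $u'$ at angle $\varphi$ from $u$ is
\[
\frac{\sin(\psi-\varphi)}{\sin\psi}\,u+\frac{\sin\varphi}{\sin\psi}\,u'.
\]
Both coefficients are nonnegative and the second is at most $1$, so this direction also satisfies~\eqref{eq:almostmax}. It thus suffices to bound the probability of~\eqref{eq:almostmax} for the two fixed directions $u'$ at angle $\varphi$ from $u$. By Theorem~\ref{thm:color}, that probability is at most $\eee^{1-\lambda}$.

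To estimate $\lambda$, note that by~\eqref{eq:A} the characteristic function of $\xi$ has modulus less than $1$ away from the origin. Stone's local limit theorem~\cite{Stone} therefore gives
\[
\lim_{k\to\infty}\sup_{z\in\R^2}\Big|k\,\P[S_k\in z+[0,1)^2]-\frac1{2\pi}\eee^{-|z|^2/(2k)}\Big|=0.
\]
The set $\{x:\ip xu<0,\ \ip x{u'}>R\}$ is a sector of angle $\varphi$ whose apex is at distance $R/\sin\varphi\leq CL^{17}\sqrt j$ from the origin. For $\sqrt{jn}\leq k\leq m$ this distance is $o(\sqrt k)$, and $\varphi\sqrt k\to\infty$, both uniformly. The sector hence contains at least $c\varphi k$ disjoint axis-parallel unit squares within distance $2\sqrt k$ of the origin, and $p_k\geq c\varphi$. It follows that
\[
\lambda\geq c\varphi\Lambda=c\Lambda^{1/4}\geq cL^{1/16},
\]
which proves (b).

(c) By~\eqref{eq:palm} and Lemma~\ref{lem:basic}(d), the expected number of the forbidden edges is at most
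\begin{equation}\label{eq:medium}
\sum_{k=j}^K\frac2k\,\P[|Y_k|\leq\varphi|S_k|]\leq C\sum_{k=j}^K\frac{\varphi+k^{-1/2}}k\leq C(\varphi\log L+j^{-1/2}).
\end{equation}

(d) Four \emph{arms} of $S^*$ issue from the endpoints of the inserted edge. The outer arms are $(W_{t-i}-W_t)$ and $(W_{t+i}-W_t)$, for those $1\leq i\leq K$ for which they are defined. The inner arms are $(Q_i)$ and $(Q_{j-i}-v)$, for $1\leq i\leq j/2$. We call the $i$th point $z$ of an arm \emph{flat} if $-\ip zU\leq2\varphi|z|$, and we call $|z|\vee\sqrt i$ its \emph{size}.

Suppose that $\cE_5$ fails for a grid direction with $\ip v{u_l}>0$. Write $u_l=U\cos\psi+e\sin\psi$, where $e:=v/|v|$ and $0<\psi\leq\varphi$. The point $z:=S^*_{\tau_l^*}-S_t^*$ satisfies $\ip{z-v}{u_l}\geq0$, that is,
\[
0\leq-\ip zU\leq\ip{z-v}{e}\tan\psi.
\]
Thus $|z|\geq|v|$ and $-\ip zU\leq2\varphi\min(|z|,|z-v|)$. If $\tau_l^*\leq t+j/2$, then $z$ is a flat point of an arm issuing from $S^*_t$. Otherwise $\tau_l^*\geq t+3j/2$, and $z-v$ is a flat point of an outer arm with index at least $j/2$. The case $\ip v{u_l}<0$ is symmetric. So, on $\cE_5^c$, some arm has a flat point of size at least $\min(|v|,\sqrt{j/2})$.

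Put $r:=\sqrt j/(2w)$. Then $w/2\leq r\leq\sqrt{j/2}$ and $K/r^2\leq CL^{32}$. By Lemma~\ref{lem:basic}(a), $\P[|v|<r]\leq C/w$. It remains to bound the probability of a flat point of size at least $r$. For the outer arms, Lemma~\ref{lem:max}(c) gives the bound $C(\varphi\log L+1/w)$.

For the inner arms we may assume that $j\geq100$, since otherwise (d) is trivial. Put $b:=w^{1/40}$ and $x:=3b$. By Lemma~\ref{lem:basic}(e),
\[
\P\big[\max_i|Q_i|>x\sqrt j\big]\leq j\P[|\xi|^2>j]+C/w.
\]
Consider the event that $\max_i|Q_i|\leq x\sqrt j$ and the arm $(Q_i)$ has a flat point of size at least $r$. Express its probability by~\eqref{eq:Qlaw}, and replace the direction orthogonal to $S_j$ by the nearest point $u$ of a fixed $j^{-1/2}$-net of the circle, with at most $C\sqrt j$ points. This changes each $Y_i$ by at most $x$. The probability is thus at most $Cj^{3/2}$ times the supremum over $u$ of the probability that
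\[
\min_{i\leq j}Y_i\geq-x,\qquad|Y_j|\leq x,\qquad Y_i\leq x+2\varphi|S_i|\ \text{ for some }i\leq j/2\text{ with }|S_i|\vee\sqrt i\geq r.
\]
Split the steps into three consecutive blocks, the first of length $\lceil3j/4\rceil$ and the other two of lengths at least $j/10$. The first block must realize an event covered by Lemma~\ref{lem:flat}, of probability at most $Cbj^{-1/2}(\varphi\log L+b/w)$. In the last block we must have $Y_{j-i}-Y_j\geq-2x$ throughout, which has probability at most $Cbj^{-1/2}$ by Lemma~\ref{lem:basic}(b). Given these two blocks, the condition $|Y_j|\leq x$ has probability at most $Cbj^{-1/2}$, by Lemma~\ref{lem:basic}(a) for the middle block. The product of all factors is at most $Cb^4(\varphi\log L+1/w)$.

The path $(Q_{j-i}-v)_{0\leq i\leq j}$ has, jointly with $U$, the law of $Q$ for the steps $-\xi_i$. The same estimate applies to it, with $2x$ in place of $x$. This proves (d).

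Finally, let $j$ be fixed. Then $q_{n,j}\to0$ by Lemma~\ref{lem:regular}, which deals with (a) and (b). The law of $(Q,U)$ does not depend on $n$, so by dominated convergence we may keep $U=u$ fixed. Each term of the first sum in~\eqref{eq:medium} tends to zero by~\eqref{eq:A}, and the terms with $k>k_0$ add up to at most $C(\varphi\log L+k_0^{-1/2})$. Hence $\P[\cE_4^c]\to0$.

Since $\ip{Q_i}{U}<0$ a.s.\ for $0<i<j$, the probability of a flat point on an inner arm tends to zero. For the outer arms, apply parts (c) and (d) of Lemma~\ref{lem:max} with an arbitrary fixed $r$. The upper limit of the probability of a flat point of any size is at most $C/r$. Letting $r\to\infty$ gives $\P[\cE_5^c]\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Combine Lemmas~\ref{lem:determ} and~\ref{lem:prob}, and use $w^{1/10}\log L\leq CL^{1/8}$ and $w^{-9/10}\leq j^{-1/5}+\varphi$.
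\end{proof}

\section{Limit theorems for the number of vertices}\label{sec:limits}

\begin{theorem}[Poisson approximation]\label{thm:main}
Assume~\eqref{eq:A} and~\eqref{eq:B}. Let $I_1,\dots,I_d$ be a fixed partition of the unit circle into arcs of positive length. Let $F_{n;a}$ be the number of edges of the convex hull of $S_0,\dots,S_n$ with outer normal in $I_a$. Then
\[
\lim_{n\to\infty}\dtv\Big((F_{n;1},\dots,F_{n;d}),\ \Poi{\E[F_{n;1}]}\otimes\dots\otimes\Poi{\E[F_{n;d}]}\Big)=0.
\]
In particular, $\dtv(F_n,\Poi{2H_n})\to0$.
\end{theorem}

We replace the edges by Poisson points in increasing order of their marks. Interpolations of this kind, and the use of Palm couplings in Poisson approximation, are standard; see~\cite{BB,Brown}.

\begin{proof}
Let $\nu$ be the intensity measure of the marks of the edges of $S$. By Proposition~\ref{prop:palm}, its restriction to $[j,j+1)$ is $2/j$ times the law of $\kappa(j,U_j)$. In particular, $\nu$ has no atoms. A mark $s$ determines a direction, and hence a color $a(s)$. Take a Poisson process with intensity $\nu$, and let $\Pi_s\in\N_0^d$ count its points in $[1,s]$ by color.

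Fix $f:\N_0^d\to[0,1]$. With $\eee_1,\dots,\eee_d$ denoting the unit coordinate vectors, put
\[
f_s(x):=\E[f(x+\Pi_s)],\qquad\Delta_s(x):=f_s(x+\eee_{a(s)})-f_s(x).
\]
The function $s\mapsto f_s(x)$ is continuous, and $\dd f_s(x)=\Delta_s(x)\,\nu(\dd s)$. The function $s\mapsto f_s(G_S(s))$ has a jump $-\Delta_s(G_S(s))$ at each mark $s$. Its values at $s=1$ and $s=n+1$ are a.s.\ $f(F_{n;1},\dots,F_{n;d})$ and $\E[f(\Pi_{n+1})]$. Therefore,
\[
f(F_{n;1},\dots,F_{n;d})-\E[f(\Pi_{n+1})]=\sum_{\text{marks }s}\Delta_s(G_S(s))-\int\Delta_s(G_S(s))\,\nu(\dd s).
\]
We take expectations, using~\eqref{eq:palm} for the sum and the independence of $U_j$ and $S$ for the integral. With $\kappa_j:=\kappa(j,U_j)$, the result is
\begin{equation}\label{eq:interp}
\E[f(F_{n;1},\dots,F_{n;d})]-\E[f(\Pi_{n+1})]=\sum_{j=1}^n\frac2j\,\E\big[\Delta_{\kappa_j}(G_{S^*}(\kappa_j))-\Delta_{\kappa_j}(G_S(\kappa_j))\big],
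\end{equation}
where $S^*$ in the $j$th term has an inserted edge of duration $j$.

A Poisson variable with mean $\mu$ and its shift by one are at total variation distance at most $\min(1,\mu^{-1/2})$. For $s\geq j$, the $a$th coordinate of $\Pi_s$ has mean at least $\sum_{k<j}(2/k)\P[U_k\in I_a]$. By the central limit theorem, $\P[U_k\in I_a]$ has a positive limit. Hence $|\Delta_s(x)|\leq C/\sqrt{H_j}$ for $s\in[j,j+1)$. By~\eqref{eq:interp}, the distance in the theorem is at most
\begin{equation}\label{eq:final}
C\sum_{j=1}^n\frac{\varepsilon_{n,j}}{j\sqrt{H_j}}.
\end{equation}

Put $n':=n\exp(-L^{1/4})$. Since $\varepsilon_{n,j}\leq1$, the terms with $j>n'$ contribute at most $CL^{1/4}/\sqrt L$. For a fixed $j_0$, the terms with $j\leq j_0$ tend to zero by the last assertion of Proposition~\ref{prop:stable}. To the remaining terms we apply~\eqref{eq:stable}. Splitting the next sum at $j=\sqrt n$, we obtain
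\[
L^{1/8}\sum_{j\leq n'}\frac1{j\sqrt{H_j}\,(\log(n/j))^{3/4}}\leq CL^{1/8}\big(L^{1/2}L^{-3/4}+L^{-1/2}L^{1/4}\big)\leq CL^{-1/8}.
\]
The contribution of the $q_{n,j}$ is at most $C/L$ by Lemma~\ref{lem:regular}. Thus the upper limit of~\eqref{eq:final} is at most
\[
C\sum_{j>j_0}\big(j^{-6/5}+\P[|\xi|^2>j]\big).
\]
This tends to zero as $j_0\to\infty$, because $\E[|\xi|^2]<\infty$. The last claim of the theorem is the case $d=1$, combined with~\eqref{eq:baxter}.
\end{proof}

\begin{corollary}[Law of large numbers and CLT]\label{cor:clt}
Under~\eqref{eq:A} and~\eqref{eq:B}, as $n\to\infty$,
\[
\frac{F_n}{\log n}\overset{\P}{\longrightarrow}2\qquad\text{and}\qquad\frac{F_n-2\log n}{\sqrt{2\log n}}\overset{\rm d}{\longrightarrow}{\rm N}[0;1].
\]
Furthermore, the variables $(F_{n;a}-\E[F_{n;a}])/\sqrt{\E[F_{n;a}]}$, $a=1,\dots,d$, converge jointly in distribution to independent standard normal variables.
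\end{corollary}
\begin{proof}
We have $H_n=\log n+O(1)$, and $\E[F_{n;a}]\to\infty$ by~\eqref{eq:intensity}. The assertions hold for independent Poisson variables with these means, and Theorem~\ref{thm:main} transfers them to the edge counts.
\end{proof}

\begin{remark}
Corollary~\ref{cor:clt} and Fatou's lemma give $\liminf_{n\to\infty}{\rm Var}[F_n]/(2\log n)\geq1$. Total variation does not control moments, and we have not proved the matching upper bound. Walks with a drift or with infinite variance, and walks in higher dimensions, are not covered by Theorem~\ref{thm:main}.
\end{remark}

\end{document}
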